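\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\widetilde O}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title{The limiting distribution of the clique chromatic number of $G(n,1/2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a clique coloring of a graph, each inclusion-maximal clique with at
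least two vertices receives more than one color. Alon and Krivelevich
showed that the random graph $G(n,1/2)$ typically needs $\Theta(\log n)$
colors, and Demidovich and Zhukovskii found this number up to an additive
$O(\log\log n)$. We determine its limiting distribution for all $n$. It is
concentrated on a single value except in a sequence of windows of length
$\Theta(n^{3/4}/\log^{5/4}n)$, across each of which it increases by one
according to a Gumbel law.
\end{abstract}

\section{The main result}

By a {\em maximal clique} of a graph $G=(V,E)$ we mean a clique with at
least two vertices that lies in no larger clique. Call a set of vertices
{\em free} if it contains no maximal clique of $G$. The {\em clique
chromatic number} $\chi_c(G)$ is the least number of free sets that
partition $V$.

McDiarmid, Mitsche and Pra{\l}at \cite{MMP} showed that
$\chi_c(G(n,1/2))\le(1/2+o(1))\log n$ with probability tending to $1$
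(whp), where $\log=\log_2$. Alon and Krivelevich \cite{AK} proved a lower
bound of $\frac1{2000}\log n$ and suggested that the constant $1/2$ is
correct. This was confirmed by Demidovich and Zhukovskii \cite{DZ}, who
proved that whp
$$
\tfrac12\log n-(3+o(1))\log\ln n\le\chi_c(G(n,1/2))\le
\tfrac12\log n-(\tfrac12-o(1))\log\ln n .
$$
Sparser random graphs are treated in \cite{MMP,LMW,FW}. Here we find the
distribution of $\chi_c(G(n,1/2))$ up to an error of $o(1)$, for every $n$.

\begin{theo}\label{t11}
Let $\gamma=0.3806\ldots$ be the root in $(0,1)$ of
$\gamma e^{1-\gamma}=1/\sqrt2$, and put
$$
\ell_s=\frac{\sqrt{\gamma}}{4(1-\gamma)\sqrt{\ln2}}\cdot
\frac{8^{s/2}}{\sqrt s}.
$$
There is a sequence $n_s=(1+o(1))\gamma s4^s$ such that, as $n\to\infty$,
$$
\sup_{s\ge1}\Big|\,\PP[\chi_c(G(n,1/2))>s]-
\exp\big(-e^{-(n-n_s)/\ell_s}\big)\Big|\longrightarrow0 .
$$
\end{theo}

Thus if $n=n_s+(z+o(1))\ell_s$ with $z$ fixed, then $\chi_c=s+1$ with
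probability $\exp(-e^{-z})+o(1)$, and $\chi_c=s$ with the remaining
probability, up to $o(1)$. The width $\ell_s$ is of order
$n^{3/4}/\log^{5/4}n$. Between the windows around $n_{s-1}$ and $n_s$ we
have $\chi_c=s$ whp. In particular, whp
$\chi_c=\frac12\log n-\frac12\log\log n+O(1)$.

The theorem follows from an exact description of $\chi_c$. For
$S\subseteq V$, let $M(S)$ be the set of vertices outside $S$ with no
neighbor in $S$. The expected number of maximal cliques of $G(n,1/2)$
inside a fixed set of $y$ vertices is
$$
\mu(y)=\sum_{k\ge2}\binom yk2^{-\binom k2}(1-2^{-k})^{n-k}.
$$
Let $a=a(n)$ be the largest integer $y\le n$ with $\mu(y)\le y\ln2$, and
put $t=\lfloor\log(n/(2a))\rfloor$. We will see that
$a=\Theta(\sqrt{n\ln n})$.

\begin{theo}\label{t12}
The random graph $G=G(n,1/2)$ satisfies whp
$$
\chi_c(G)=2+\min\{|S|:\ |M(S)|\le2a\}.
$$
Moreover, if $\Lambda=\binom nt\PP[\Bin(n-t,2^{-t})\le2a]$, then
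$$
\PP[\chi_c(G)=t+2]=1-e^{-\Lambda}+o(1),\qquad
\PP[\chi_c(G)=t+3]=e^{-\Lambda}+o(1).
$$
\end{theo}

As in \cite{MMP}, our coloring spends one color on the neighborhood of each
vertex of $S$. Two more colors are then used on $M(S)$. We show that they
suffice precisely when $|M(S)|$ is below $2a$, up to an error of
$O(n^{0.2})$, and that no other kind of coloring does better. This accuracy
is enough because the smallest size of $M(S)$ fluctuates on the scale
$n^{1/4+o(1)}$.

The lower bound borrows two ideas from \cite{AK}: to apply Janson's
inequality to sets with no common neighbor outside a color class, and to
put into the clique a non-neighbor of each vertex that nearly dominates the
class. The removal of the color classes one at a time comes from \cite{DZ}.
The upper bound is a second moment argument of the kind used for
satisfiability and hypergraph $2$-coloring in \cite{FrW,AM}, with weights in
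the spirit of Achlioptas and Peres \cite{AP}. Other sources are credited
where they are used.

We take $n$ to be large throughout. We write $f\sim g$ for $f=(1+o(1))g$,
and $\tO(f)$ for a quantity of absolute value at most $f\ln^Cn$, with $C$ a
constant. All error terms are uniform over the vertex sets involved.

\section{Preliminaries}

This section contains the probabilistic part of the proof. We state five
lemmas and then prove them; most of the work goes into the last two.

Write $N(v)$ for the neighborhood of $v$, and $N(T)$ for the set of common
neighbors of $T$, with $N(\emptyset)=V$. A set $Y$ is {\em $\theta$-dominated}
by a vertex $w$, which may lie in $Y$, if $|Y\setminus N(w)|\le\theta|Y|$.
Define the integer $\kappa\sim\log n$ and the real number $\lambda$ by
$$
n=\lambda2^\kappa\ln n,\qquad 1/2<\lambda\le1,
$$
and put
$$
I=\{\kappa-2,\ldots,\kappa+2\},\qquad \eta=\frac{\ln\ln n}{\kappa},\qquad
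\nu(y)=\sum_{k\in I}\binom yk2^{-\binom k2}e^{-n2^{-k}} .
$$
For $k\in I$ and $n'=n-O(\sqrt{n\ln n})$ we have $2^{-k}=\Theta(\ln n/n)$ and
\begin{equation}\label{e21}
(1-2^{-k})^{n'}=(1+\tO(n^{-1/2}))e^{-n2^{-k}},\qquad
n^{-4}\le e^{-n2^{-k}}\le n^{-1/8}.
\end{equation}

\begin{lemma}\label{l21}
{\rm(i)} $a\sim\kappa2^{\kappa/2+\lambda}/e\sim
\frac{2^\lambda}{e\sqrt\lambda\,\ln2}\sqrt{n\ln n}$, and
$\nu(a)=a\ln2+\tO(1)$.

{\rm(ii)} For $y=\Theta(a)$, the function $\nu$ is convex and
$y\nu'(y)/\nu(y)=\kappa+O(1)$.

{\rm(iii)} If $y=\Theta(a)$ and $n'=n-O(a)$, then
$\sum_{k\ge2,\,k\notin I}\binom yk2^{-\binom k2}(1-2^{-k})^{n'}\le
n^{-0.6}\nu(y)$.
\end{lemma}

Put $\psi_v(x)=1$ if $x\in N(v)$ and $\psi_v(x)=-1$ otherwise, and let
$\psi_J=\prod_{v\in J}\psi_v$.

\begin{lemma}\label{l22}
Whp $G=G(n,1/2)$ has the following properties.

{\rm(i)} If $|S|\le t$, then $|M(S)|\sim n2^{-|S|}$, and
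$|\sum_{x\in M(S)}\psi_J(x)|\le n^{-0.2}|M(S)|$ for every nonempty
$J\subseteq V\setminus S$ with $|J|\le4\log\log n$.

{\rm(ii)} If $|A|\ge n^{0.04}$, then at most $\ln^2n$ vertices have fewer
than $|A|/3$ neighbors in $A$.
\end{lemma}

Let $m_j=\min_{|S|=j}|M(S)|$. For $|j-t|\le1$ define
$x_j\sim\sqrt{2j\ln n}$, $u_j$ and $\omega_j=n^{1/4+o(1)}$ by
$$
\binom nje^{-x_j^2/2}=x_j\sqrt{2\pi},\qquad
u_j=n2^{-j}-x_j\sqrt{n2^{-j}},\qquad \omega_j=\sqrt{n2^{-j}}/x_j .
$$

\begin{lemma}\label{l23}
If $|j-t|\le1$ and $c$ is a fixed real number, then
$$
\binom nj\PP[\Bin(n-j,2^{-j})\le u_j+c\omega_j]\to e^c
\quad\mbox{and}\quad \PP[m_j>u_j+c\omega_j]\to\exp(-e^c).
$$
\end{lemma}

\begin{lemma}\label{l24}
Whp the following holds in $G=G(n,1/2)$ for all sets $T$ with
$|T|\le2\log\log n$. If $U\subseteq N(T)$ is free in the graph $G[N(T)]$ and
is not $(\frac12\ln^{-1/2}n)$-dominated by any vertex of $N(T)$, then
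$|U|\le(1+o(1))2^{-|T|/2}a$.
\end{lemma}

\begin{lemma}\label{l25}
Let $R$ be a fixed set of vertices of $G(n',1/2)$, where
$n-\log n\le n'\le n$, and let $a=a(n)$.

{\rm(i)} If $|R|=2a+\lceil n^{0.2}\rceil$, then with probability at least
$1-e^{-n^{0.2}}$ no two free sets cover all but at most $n^{0.1}$ vertices
of $R$.

{\rm(ii)} If $|R|\le2a-3n^{0.2}$, then whp $R$ is the union of two free sets.
\end{lemma}

\head{Proof of Lemma \ref{l21}:}
Let $y=\Theta(\sqrt{n\ln n})$. Consider the terms
$\binom yk2^{-\binom k2}(1-2^{-k})^{n'}$, or those of $\mu(y)$. In both cases
the ratio of term $k+1$ to term $k$ decreases with $k$, and for
$k=\kappa+i$ with $i$ bounded it is
\begin{equation}\label{e22}
n^{-1/2+\lambda2^{-i-1}+o(1)} .
\end{equation}
Hence every term is at most $n^{o(1)}$ times term $\kappa$, and the terms
outside $I$ add up to at most $n^{-5/8+o(1)}$ times it. Together with
(\ref{e21}) this gives $\mu(y)=(1+\tO(n^{-1/2}))\nu(y)$ and the bound in
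(iii). With $a_0=\kappa2^{\kappa/2+\lambda}/e$, Stirling's formula shows that
term $\kappa$ is $n^{1/2+o(1)}(y/a_0)^\kappa$. Since $\mu(y)/y$ is
nondecreasing, $a\sim a_0$. Each $\binom yk$ with $k\in I$ is convex in $y$
in our range and has logarithmic derivative $(k+o(1))/y$, which gives (ii).
Finally, $\mu(a)\le a\ln2$ and $\mu(a+1)>(a+1)\ln2$, so (ii) yields
$\nu(a)=a\ln2+\tO(1)$.\done

\head{Proof of Lemma \ref{l22}:}
In (i), $|M(S)|$ is binomial with mean at least $a$. Given $M(S)$, the
values $\psi_J(x)$, $x\in M(S)\setminus J$, are independent uniform signs.
By Chernoff's bound, each of the two quantities deviates from its mean by
more than $n^{-0.2}\EE|M(S)|/2$ with probability $\exp(-\Omega(n^{0.1}))$.
There are at most $n^{\log n}$ pairs $S,J$.

If (ii) fails, there are disjoint sets $X,A'$ with $|X|=\lceil\ln^2n\rceil$,
$|A'|\ge n^{0.03}$ and at most $0.34|X||A'|$ edges between them. For fixed
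sets this has probability at most $e^{-0.05|X||A'|}$, and there are at most
$n^{|X|+|A'|}$ pairs of given sizes.\done

\head{Proof of Lemma \ref{l23}:}
Gumbel laws of this type, for common neighborhoods, appear in \cite{RZ} for
sets of fixed size and in \cite{IRZZ} for sets of growing size. We give a
proof for the range we need. Put $h=n2^{-j}$, $x=x_j-c/x_j$ and
$u=h-x\sqrt h=u_j+c\omega_j$. Since $x\to\infty$ and $x=o(h^{1/6})$, the de
Moivre--Laplace theorem (\cite{Bo}, Chapter 1) gives, for $n'=n-O(\log n)$,
$$
\PP[\Bin(n',2^{-j})\le u]\sim q:=\frac{e^{-x^2/2}}{x\sqrt{2\pi}}
\sim e^c\Big/\binom nj .
$$
This is the first assertion. Let $Z$ count the $j$-sets $S$ with
$|M(S)|\le u$, so that $\EE Z\to e^c$.

Consider two $j$-sets $S,S'$ with $|S\cap S'|=i<j$. Let $X,X'$ count the
vertices outside $S\cup S'$ that lie in $M(S)$ and in $M(S')$, respectively.
If $i=0$, then $X,X'$ are independent, and both sets are counted by $Z$ with
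probability at most $(1+o(1))q^2$. If $i\ge1$, then $X+X'$ is a sum of
independent nonnegative variables whose means add up to $2h-o(1)$ and whose
second moments add up to at most $\Sigma=2h(1+2^{i-j})$. Such a sum falls
$z$ below its mean with probability at most $e^{-z^2/(2\Sigma)}$, as follows
from $e^{-y}\le1-y+y^2/2$ for $y\ge0$. Using $x^2\le2j\ln n$, we get
$$
\PP[X+X'\le2u]\le\exp\Big(-\frac{x^2}{1+2^{i-j}}+o(1)\Big)
\le O(x^2)\,q^2\,n^{2j/(2^{j-i}+1)}\le O(x^2)\,q^2\,n^{0.9i}.
$$
In the last step, $2j/(2^{j-i}+1)$ is at most $2j/3\le0.9i$ if $i\ge3j/4$,
and is $o(1)$ otherwise. The proportion of pairs with intersection size $i$
is at most $(j^2/n)^i$. Hence $\EE Z(Z-1)\le(\EE Z)^2+o(1)$.

By the Stein--Chen method (\cite{BHJ}, Chapter 2), a sum $Z$ of increasing
indicator functions of independent variables, with means $q_S$, is within
total variation distance $({\rm Var}\,Z-\EE Z+2\sum q_S^2)/\EE Z$ of the
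Poisson law with mean $\EE Z$. Our indicators increase with the edge set,
and this bound is $o(1)$. So $\PP[Z=0]\to\exp(-e^c)$.\done

The proofs of Lemmas \ref{l24} and \ref{l25} use four auxiliary lemmas. In
these the random graph may have $n-O(\log n)$ vertices, while
$a,\kappa,I,\nu$ always refer to $n$. Say that a set $K$ {\em escapes} $W$
if no vertex of $W$ is adjacent to all of $K$. A clique inside $Y$ that
escapes $V\setminus Y$ extends to a maximal clique inside $Y$. Put
$$
p_K=2^{-\binom{|K|}2},\qquad p(K'|K)=p_{K'}2^{\binom{|K\cap K'|}2},\qquad
\|\cA\|=\sum_{K\in\cA}p_K .
$$
We call $\|\cA\|$ the {\em weight} of the family $\cA$. The first auxiliary
lemma is proved by counting nearly disjoint subfamilies, as in \cite{JR}.

\begin{lemma}\label{l26}
Let $R,W$ be disjoint sets with $|R|=\Theta(a)$. Let $k\in I$, let $\cK$ be
a family of $k$-subsets of $R$, and put $q=(1-2^{-k})^{|W|}$. For
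$n^{-1/2}\le\eps\le1$, the probability that more than
$(1+\eps)q|\cK|+n^{-40}\binom{|R|}k$ members of $\cK$ escape $W$ is at most
$\exp(-\eps^2n/(2\ln^3n))$.
\end{lemma}

\head{Proof:}
Let $r=\lceil\eps n/\ln^3n\rceil$. Call a sequence of $r$ members of $\cK$
{\em spread} if any two of them share fewer than $100$ vertices. A given
$k$-set shares at least $100$ vertices with at most
$(k^2/|R|)^{100}\binom{|R|}k\le n^{-49}\binom{|R|}k$ of the $k$-subsets of
$R$. So if the event in question occurs, at least $((1+\eps)q|\cK|)^r$
spread sequences consist of sets escaping $W$.

On the other hand, fix a spread sequence. A vertex of $W$ is a common
neighbor of some set in it with probability at least
$r2^{-k}-O(r^24^{-k})$, by Bonferroni's inequality. Hence all its sets
escape $W$ with probability at most $q^r\exp(O(r^2n4^{-k}))=q^re^{o(\eps r)}$.
By Markov's inequality, the required probability is at most
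$(1+\eps)^{-r}e^{o(\eps r)}\le e^{-\eps r/2}$.\done

\begin{lemma}\label{l27}
Let $Y,W$ be disjoint sets with $|Y|=y=\Theta(a)$, $\nu(y)\le a\ln^3n$ and
$|W|=n-O(a)$. Let $\FF$ be the family of subsets of $Y$ with size in $I$
that escape $W$. With probability at least $1-e^{-n^{0.9}}$ we have
$\|\FF\|=\tO(\sqrt n)$, and every set $K$ with $|K|\in I$ satisfies
$$
\sum_{\substack{K'\in\FF,\ K'\not\subseteq K\\ |K\cap K'|\ge2}}p(K'|K)
=\tO(n^{-1/2}),\qquad
\sum_{\substack{K'\in\FF,\ |K'\setminus K|\ge2\\ |K\cap K'|\ge3}}p(K'|K)
=\tO(n^{-1}).
$$
\end{lemma}

\head{Proof:}
Apply Lemma \ref{l26} with $R=Y$ and $\eps=1$ to the $k$-sets containing
$J$, for all $k\in I$ and all $J\subseteq Y$ with $j=|J|\le50$. By
(\ref{e21}), with the stated probability the members of $\FF$ containing any
such $J$ have weight $O((\kappa/y)^j\nu(y))=\tO(n^{(1-j)/2})$. This bounds
$\|\FF\|$. It also shows that the sets $K'$ with $|K\cap K'|=j\le50$
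contribute $\tO(n^{(1-j)/2})$ to the sums.

For larger $j$ we count all $k$-subsets $K'$ of $Y$, where $k\in I$. Note
that $\binom yk2^{-\binom k2}\le n^4\nu(y)\le n^5$. If $50<j\le\kappa/2$, the
contribution is at most $n^5(|K|k2^{j/2}/y)^j\le n^{5-j/5}$. If $j>\kappa/2$,
put $d=k-j\ge1$. There are at most $|K|^{d+4}y^d$ choices of $K'$, so the
contribution is at most
$$
|K|^4\big(|K|\,y\,2^{-(k+j-1)/2}\big)^d .
$$
The bracket is always at most $n^{-1/5}$, and it is $\tO(n^{-1/2})$ when
$d\le10$. Summing these estimates proves the lemma.\done

\begin{lemma}\label{l28}
Let $0<\theta<1$. Consider one set $Y_1$, or two disjoint sets $Y_1,Y_2$,
whose sizes $y_i\sim a$ satisfy $\nu(y_i)\le a\ln^3n$ and
$\nu(y_i)e^{-\theta\kappa}=o(a)$. The probability that each $Y_i$ is free and
is not $\theta$-dominated by any vertex is at most
$\exp(-\sum_i\nu(y_i)+\tO(1))$.
\end{lemma}

\head{Proof:}
Let $Y$ be one of the sets, let $y=|Y|$, and write
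$W=V\setminus Y=\{w_1,w_2,\ldots\}$. For $k\in I$ put $q_l=(1-2^{-k})^l$. By
Lemmas \ref{l26} and \ref{l27}, with probability at least
$1-2e^{-n^{0.9}}$ the conclusion of Lemma \ref{l27} holds and, for all
$k\in I$, $0\le l\le|W|$ and $A\subseteq Y$,
\begin{equation}\label{e23}
\mbox{at most }\big(2q_l(|A|/y)^k+n^{-40}\big)\tbinom yk
\mbox{ of the $k$-subsets of $A$ escape }\{w_1,\ldots,w_l\}.
\end{equation}
Let $\cG(Y)$ be the event that all this holds and no vertex of $W$
$\theta$-dominates $Y$. Let $X_k(Y)$ be the weight of the $k$-subsets of $Y$
that escape $W$. Both depend only on the edges between $Y$ and $W$.

\head{Claim:} For $1\le h\le10$ and $k\in I$,\ \
$\EE\big[e^{-hX_k(Y)}\one_{\cG(Y)}\big]\le\exp(-h\,\EE X_k(Y)+\tO(1))$.

\head{Proof of claim:}
Expose the neighborhoods of $w_1,w_2,\ldots$ in $Y$ one at a time. Let
$q_lQ_l$ be the proportion of $k$-subsets of $Y$ that escape
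$\{w_1,\ldots,w_l\}$. Let $q_l\xi_l$ be the proportion that escape
$\{w_1,\ldots,w_{l-1}\}$ and lie in $N(w_l)$. Writing $\EE'$ for expectation
given the first $l-1$ steps, we have
$$
Q_0=1,\qquad Q_l-Q_{l-1}=\EE'\xi_l-\xi_l,\qquad hX_k(Y)=\beta Q_{|W|},
$$
where $\beta=h\,\EE X_k(Y)\le11\nu(y)$.

Put $\rho=|N(w_l)\cap Y|/y$, and suppose that (\ref{e23}) holds at time
$l-1$. Then $0\le\xi_l\le3\rho^k+n^{-30}$. Since $e^z\le1+z+z^2e^z$ for
$z\ge0$,
$$
\EE'\big[e^{\beta(\xi_l-\EE'\xi_l)}\one_{\rho\le1-\theta}\big]\le
\exp\Big(\EE'\big[(\beta\xi_l)^2e^{\beta\xi_l}\one_{\rho\le1-\theta}\big]\Big).
$$
If $\rho\le0.7$, then $\beta\xi_l=o(1)$, because $0.7^k\le n^{-0.51}$. Also
$$
\EE\rho^{2k}\le4^{-k}\,\EE e^{2k(2\rho-1)}=4^{-k}\cosh(2k/y)^y=O(4^{-k}).
$$
So this range contributes $\tO(\beta^2n^{-2})=\tO(1/n)$ to the expectation
on the right. The range $0.7<\rho\le1-\theta$ has probability at most
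$e^{-0.08y}$, and there $\beta\xi_l=O(\nu(y)e^{-\theta\kappa})+o(1)=o(a)$. It
therefore contributes $e^{-\Omega(a)}$. Multiplying these conditional bounds
over at most $n$ steps gives
$\EE[e^{-\beta(Q_{|W|}-1)}\one_{\cG(Y)}]\le e^{\tO(1)}$.\done

Now expose all pairs that do not lie inside one of the sets $Y_i$, and
suppose that each $\cG(Y_i)$ holds. If $Y_i$ is free, then none of the sets
counted by the variables $X_k(Y_i)$ is a clique. Janson's inequality
(\cite{AS}, Theorem 8.1.1) bounds the probability that a family $\cA$
contains no clique by $e^{-\|\cA\|+\Delta}$, where $\Delta$ is the sum of
$p_Kp(K'|K)$ over unordered pairs of distinct members with $|K\cap K'|\ge2$.
Here $\Delta=\tO(1)$ by Lemma \ref{l27}. Thus the required probability is at
most
$$
4e^{-n^{0.9}}+e^{\tO(1)}\,\EE\prod_{i}\prod_{k\in I}
e^{-X_k(Y_i)}\one_{\cG(Y_i)} .
$$
The product has $h\in\{5,10\}$ factors. Apply H\"older's inequality and the
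claim, and note that $\sum_k\EE X_k(Y_i)=\nu(y_i)+\tO(1)$ by
(\ref{e21}).\done

We will also use the following consequence of the hypergeometric tail bound
(\cite{JLR}, Theorem 2.10), obtained by choosing a random subset.
\begin{itemize}
\item[$(*)$] If $\theta\ge1/\ln n$, $|Y|\ge y\ge a$, and no vertex
$2\theta$-dominates $Y$, then $Y$ has a subset of size $y$ that no vertex
$\theta$-dominates.
\end{itemize}

\head{Proof of Lemma \ref{l24}:}
Put $y=\lceil(1+2\eta)a\rceil$. By Lemma \ref{l21}, $\nu(y)=\Theta(a\ln^2n)$,
so Lemma \ref{l28} applies with $\theta=3\eta$. Take a union bound over the
at most $n^y$ sets of size $y$, and use $(*)$. We find that with probability
at least $1-e^{-a}$, every free set of size at least $y$ is
$6\eta$-dominated.

Now fix $T$ and expose the edges that touch it. The graph $G[N(T)]$ is then
distributed as $G(n_T,1/2)$, where $n_T=|N(T)|$. Whp $n_T\sim2^{-|T|}n$ for
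all $T$ simultaneously. The function $2^\lambda/\sqrt\lambda$ takes the same
value at $\lambda=1/2$ and at $\lambda=1$, so Lemma \ref{l21}(i) gives
$a(n_T)\sim2^{-|T|/2}a(n)$. Apply the previous paragraph with $n_T$ in place
of $n$, and sum the failure probabilities over all $T$.\done

\head{Proof of Lemma \ref{l25}(i):}
Put $\theta=\eta/10$. With probability $1-\exp(-\Omega(n^{0.3}))$, for all
vertices $w\ne w'$ the set $R_w=R\cap M(\{w\})$ has size
$(1+O(n^{-0.1}))a$, and $|R_w\setminus N(w')|\ge2a/5$. Assume this. Suppose
that $Y_1,Y_2\subseteq R$ are disjoint free sets, of sizes $y_1,y_2$, which
miss at most $n^{0.1}$ vertices of $R$.

\head{Case 1:} {\em One of the sets, say $Y_1$, is $2\theta$-dominated by a
vertex $w$.} Then $Y_2$ contains all but at most $(4+o(1))\theta a$ vertices
of $R_w$. Hence $R_w$ has a subset $Y$ of size $\lceil(1-5\theta)a\rceil$ that
is free in $G$, and so also in $G-w$. No vertex $\theta$-dominates $Y$. Fix
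$w$ and expose the edges at $w$. There are
$\exp(O(a\theta\ln(1/\theta)))=\exp(o(a/\sqrt{\ln n}))$ choices of $Y$, while
$\nu(|Y|)=\Theta(a/\sqrt{\ln n})$. By Lemma \ref{l28} in $G-w$ and a union
bound over $w$, this case has probability $\exp(-\Omega(a/\sqrt{\ln n}))$.

\head{Case 2:} {\em Neither set is $2\theta$-dominated, and one has size at
least $y=\lceil(1+2/\kappa)a\rceil$.} By $(*)$, $R$ has a free subset of size
$y$ that is not $\theta$-dominated. Since $\nu(y)\sim e^2a\ln2$, Lemma
\ref{l28} bounds the probability of this by $2^{|R|}e^{-5a}\le e^{-a}$.

\head{Case 3:} {\em Neither set is $2\theta$-dominated, and $y_1,y_2<y$.}
Then $y_1\sim y_2\sim a$ and $\nu(y_i)=O(a)$. By Lemma \ref{l21},
$$
\nu(y_1)+\nu(y_2)\ge2\nu(a+n^{0.2}/3)\ge2a\ln2+0.4\kappa n^{0.2}.
$$
There are at most $2^{|R|}n^{n^{0.1}}=\exp(2a\ln2+O(n^{0.2}))$ pairs
$Y_1,Y_2$. By Lemma \ref{l28}, this case has probability at most
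$\exp(-0.3\kappa n^{0.2})$.\done

For part (ii) we need the probability that a family contains no clique up
to a factor $1+o(1)$. The next lemma is a second order form of Janson's
inequality. Expansions of this kind were developed by Mousset, Noever,
Panagiotou and Samotij \cite{MNPS}; like theirs, our proof follows the
argument of Boppana and Spencer \cite{BS}. For a family $\cA$ and a pair $e$
of vertices, put
$$
D_e(\cA)=\|\{K\in\cA:e\subseteq K\}\|,\qquad
\Delta^*(\cA)=\sum_{\substack{K\ne K'\in\cA\\|K\cap K'|\ge3}}p_K\,p(K'|K).
$$
For a vector $c=(c_e)$, let $\PP_c$ be the measure in which the pairs $e$
are edges independently, with probabilities $(1+c_e)/2$. We write
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and
norm.

\begin{lemma}\label{l29}
Let $\cA$ be a family of sets with sizes in $I$. Suppose that
$\|\cA\|=\tO(\sqrt n)$, and that for each $K\in\cA$ the sum of $p(K'|K)$ over
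$K'\in\cA\setminus\{K\}$ with $|K\cap K'|\ge2$ is $\tO(n^{-1/2})$. Let
$D=(D_e(\cA))$. If $c_e=\tO(n^{-1/2})$ for all $e$, then
$$
\ln\PP_c[\cA\mbox{ contains no clique}]=
-\|\cA\|-\langle c,D\rangle+\tfrac12|D|^2+O(\Delta^*(\cA))+o(1).
$$
\end{lemma}

Note that the hypotheses imply $D_e=\tO(n^{-1/2})$, $\sum_eD_e=\tO(\sqrt n)$
and $\Delta^*(\cA)=\tO(1)$.

\head{Proof:}
Write $\PP=\PP_c$, and let $C_K$ be the event that $K$ is a clique. The
probabilities of $C_K$ and $C_K\cap C_{K'}$ differ from their values at $c=0$
by factors $1+\tO(n^{-1/2})$. Order $\cA$ and fix $K\in\cA$. Split the
earlier members into $\cA_1,\cA_2,\cA_3$ according to whether they share at
most one, exactly two, or at least three vertices with $K$. Let $\cD$ be the
event that $\cA_1$ contains no clique, and $\cE$ the event that
$\cA_2\cup\cA_3$ contains none. Put $s_K=\|\cA_2\|$ and
$r_K=\sum_{K'\in\cA_3}p(K'|K)$. Both are $\tO(n^{-1/2})$. We claim that
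\begin{equation}\label{e24}
\begin{aligned}
\PP[\cE\mid\cD]&=1-s_K+O(r_K)+\tO(1/n),\\
\PP[\cE\mid C_K\cap\cD]&=1-2s_K+O(r_K)+\tO(1/n).
\end{aligned}
\end{equation}

By Harris's inequality, conditioning on $\cD$ does not raise the probability
of an increasing event, whether or not we first condition on $C_K$. So in
both conditional spaces the expected number of cliques in $\cA_3$ is
$O(r_K)$. Likewise, since each member of $\cA_2$ has only one pair inside
$K$, the expected number of pairs of cliques in $\cA_2$ is
$$
O\Big(\sum_{K'\ne K''\in\cA_2}\PP[C_{K'}\cap C_{K''}]\Big)
=s_K\cdot\tO(n^{-1/2})=\tO(1/n).
$$
Next fix $K'\in\cA_2$. Let $\cD'$ be the event that no member of $\cA_1$
sharing at most one vertex with $K'$ is a clique. It is independent of
$C_{K'}$, so Harris's inequality gives
$$
\PP[C_{K'}]\ge\PP[C_{K'}\mid\cD]\ge
\PP[C_{K'}]\,\PP[\cD\mid C_{K'}\cap\cD']\ge\PP[C_{K'}](1-\tO(n^{-1/2})).
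$$
As $\cD$ involves no pair inside $K$, conditioning also on $C_K$ multiplies
$\PP[C_{K'}\mid\cD]$ by exactly $2/(1+c_e)$, where $e=K\cap K'$. Now
(\ref{e24}) follows from Bonferroni's inequalities.

Since $C_K$ is independent of $\cD$, we obtain
$$
\PP[C_K\mid\cD\cap\cE]=\PP[C_K]\frac{\PP[\cE\mid C_K\cap\cD]}{\PP[\cE\mid\cD]}
=\PP[C_K]\big(1-s_K+O(r_K)+\tO(1/n)\big).
$$
Sum $\ln(1-\PP[C_K\mid\cD\cap\cE])$ over $K$, using $p_K\le n^{-10}$. The
logarithm in the statement equals
$$
-\sum_K\PP[C_K]+\sum_Kp_Ks_K+O(\Delta^*(\cA))+o(1).
$$
Here $\PP[C_K]=p_K(1+\sum_{e\subseteq K}c_e+\tO(1/n))$, so the first sum is
$\|\cA\|+\langle c,D\rangle+o(1)$. Finally,
$$
|D|^2=\sum_{K,K'\in\cA}\tbinom{|K\cap K'|}2p_Kp_{K'}
=2\sum_Kp_Ks_K+O(\Delta^*(\cA))+o(1).
\eqno\Box
$$

\head{Proof of Lemma \ref{l25}(ii):}
By enlarging $R$ we may assume that $|R|=2y$, where
$y=a-\lceil n^{0.2}\rceil$. By Lemma \ref{l21},
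\begin{equation}\label{e25}
2\nu(y)\le2y\ln2-\kappa n^{0.2}.
\end{equation}
A {\em bisection} is an ordered partition of $R$ into two classes of size
$y$. Two bisections cut $R$ into four parts of sizes $d,d,y-d,y-d$ with
$d\le y/2$, and we call $d$ their {\em distance}. At most $2\binom yd^2$
bisections are at distance $d$ from a given one.

\head{Step 1: the edges leaving $R$.}
Expose the edges between $R$ and $W=V\setminus R$. Among the subsets of $R$
with size in $I$ that escape $W$, let $\FF$ consist of the inclusion-minimal
ones. For a bisection $\sigma$, let $\FF_\sigma$ consist of the members of
$\FF$ that lie inside a class of $\sigma$. Let $\FF'_\sigma$ consist of all
subsets of a class of $\sigma$ that escape $W$ and have size in
$[2,3\log n]\setminus I$. Whp $G$ has no clique with more than $3\log n$
vertices. It therefore suffices to find $\sigma$ such that
$\FF_\sigma\cup\FF'_\sigma$ contains no clique, for then every clique with at
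least two vertices inside a class has a common neighbor in $W$.

Whp the following two statements hold.
\begin{itemize}
\item[(A)] The conclusion of Lemma \ref{l27} holds for $W$ and every
$y$-subset $Y$ of $R$.
\item[(B)] For all $\sigma,\tau$ at distance at least $0.4y$, the family
$\cN_{\sigma\tau}$ of members of $\FF_\sigma$ with all but at most five
vertices in one class of $\tau$ has weight at most $n^{-0.2}$.
\end{itemize}
Indeed, (A) follows by a union bound. For (B), the proportion of $k$-subsets
of a class of $\sigma$ with all but at most five vertices in one class of
$\tau$ is at most $2k^50.6^{k-5}\le n^{-0.73}$. Apply Lemma \ref{l26} with
$\eps=1$ and take a union bound. Here and below, the term
$n^{-40}\binom{2y}k$ in that lemma accounts for weight at most $n^{-30}$.

Call $\sigma$ {\em good} if it satisfies the following two conditions.
\begin{itemize}
\item[(C)] $\|\FF'_\sigma\|\le n^{-0.05}$ and
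$\Delta^*(\FF_\sigma)\le n^{-0.05}$.
\item[(D)] For every $d$ and every $\tau$ at distance $d$ from $\sigma$,
$$
\|\FF_\sigma\cap\FF_\tau\|\le2\nu(y)\big((1-d/y)^{\kappa-2}+
(d/y)^{\kappa-2}\big)+\tO(\sqrt{d+1}).
$$
\end{itemize}
Each fixed $\sigma$ is good whp. For $\|\FF'_\sigma\|$, use Lemma
\ref{l21}(iii) and Markov's inequality. In $\Delta^*(\FF_\sigma)$, the pairs
in which one set has at least two vertices outside the other contribute
$\tO(n^{-1/2})$ when (A) holds. By minimality, each remaining pair consists
of two $k$-sets sharing $k-1$ vertices. By (\ref{e21}), the expected
contribution of these is at most
$$
\sum_{k\in I}2\binom yk2^{-\binom k2}\,ky2^{1-k}
\big(1-\tfrac32\cdot2^{-k}\big)^{|W|}=\tO(n^{-1/16}),
$$
and Markov's inequality applies again. For (D), apply Lemma \ref{l26} with
$\eps=\sqrt{(d+1)/n}\,\ln^3n$ to the $k$-sets lying in one of the four parts.
The failure probability $\exp(-\frac12(d+1)\ln^3n)$ allows a union bound over
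$k$, $d$ and $\tau$.

Hence whp (A) and (B) hold and at least half of the bisections are good. Fix
such an outcome. From now on only the edges inside $R$ are random.

\head{Step 2: weighting the bisections.}
Each good bisection will be weighted so as to cancel its tendency to make
edges less likely. By (A) and minimality, Lemma \ref{l29} applies to every
subfamily of any $\FF_\sigma\cup\FF_\tau$. Let $\zeta_e=1$ if $e$ is an edge
and $\zeta_e=-1$ otherwise, so that $\prod_e(1+c_e\zeta_e)$ is the density of
$\PP_c$. For good $\sigma$, let $D^\sigma=(D_e(\FF_\sigma))$, let $A_\sigma$ be
the event that $\FF_\sigma$ contains no clique, and put
$$
f_\sigma=\frac{\one_{A_\sigma}}{\PP_{D^\sigma}[A_\sigma]}
\prod_e(1+D^\sigma_e\zeta_e).
$$
Then $f_\sigma\ge0$ and $\EE f_\sigma=1$. By Lemma \ref{l29} and (C),
\begin{equation}\label{e26}
\ln\PP_{D^\sigma}[A_\sigma]=-\|\FF_\sigma\|-\tfrac12|D^\sigma|^2+o(1).
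\end{equation}
For good $\sigma,\tau$ we have
$(1+D^\sigma_e\zeta_e)(1+D^\tau_e\zeta_e)=(1+D^\sigma_eD^\tau_e)(1+c_e\zeta_e)$,
where
$$
c_e=\frac{D^\sigma_e+D^\tau_e}{1+D^\sigma_eD^\tau_e}
=D^\sigma_e+D^\tau_e+\tO(n^{-3/2}).
$$
Thus for every $\cA\subseteq\FF_\sigma\cup\FF_\tau$,
\begin{equation}\label{e27}
\EE f_\sigma f_\tau\le
\frac{e^{\langle D^\sigma,D^\tau\rangle}\,\PP_c[\cA\mbox{ contains no clique}]}
{\PP_{D^\sigma}[A_\sigma]\,\PP_{D^\tau}[A_\tau]} .
\end{equation}
All the inner products that arise are $\tO(1)$. Taking
$\cA=\FF_\sigma\cup\FF_\tau$ therefore gives
\begin{equation}\label{e28}
\EE f_\sigma f_\tau\le\exp\big(\|\FF_\sigma\cap\FF_\tau\|+\tO(1)\big).
\end{equation}

If the distance is at least $0.4y$, take instead the disjoint union
$\cA=(\FF_\sigma\setminus\cN_{\sigma\tau})\cup\FF_\tau$. For
$K\in\FF_\sigma\setminus\cN_{\sigma\tau}$ and $K'\in\FF_\tau$ we have
$|K\setminus K'|\ge6$, and hence $|K'\setminus K|\ge2$. So
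$\Delta^*(\cA)=o(1)$ by (A) and (C). By (B),
$\|\cA\|=\|\FF_\sigma\|+\|\FF_\tau\|-o(1)$, and $(D_e(\cA))$ differs from
$D^\sigma+D^\tau$ by $\tO(n^{-0.2})$ in $\ell_1$-norm. By Lemma \ref{l29}, the
logarithm of the numerator in (\ref{e27}) is
$$
\langle D^\sigma,D^\tau\rangle-\|\FF_\sigma\|-\|\FF_\tau\|
-\tfrac12|D^\sigma+D^\tau|^2+o(1).
$$
By (\ref{e26}), this equals the logarithm of the denominator up to $o(1)$.
Hence $\EE f_\sigma f_\tau\le1+o(1)$ for these pairs.

\head{Step 3: the second moment.}
Let $f$ be the average of $f_\sigma$ over the good bisections. The pairs at
distance at least $0.4y$ contribute at most $1+o(1)$ to $\EE f^2$. Consider a
distance $d=xy$ with $x<0.4$, and let $H$ be the binary entropy function with
natural logarithms. We have $\binom yd^2\le e^{2yH(x)}$ and
$\binom{2y}y\ge4^y/(2y+1)$. By (\ref{e25}), (\ref{e28}) and (D), the logarithm
of the contribution of distance $d$ is at most
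$$
2yH(x)-2y\ln2\,\big(1-(1-x)^{\kappa-2}\big)-\kappa n^{0.2}(1-x)^{\kappa-2}
+\tO(\sqrt{d+1}).
$$
If $x\le1/\kappa$, then $2yH(x)\le(1+o(1))d\ln n$ and
$1-(1-x)^{\kappa-2}\ge0.6\kappa x$. The first two terms thus add up to at most
$-0.1d\ln n$. The third is at most $-\kappa n^{0.2}/3$ and the last is at most
$d+\tO(1)$, so the total is below $-n^{0.2}$. If $1/\kappa<x\le0.01$, then
$H(x)<0.06$ and $(1-x)^{\kappa-2}<0.4$. If $0.01<x<0.4$, then
$H(x)<0.68<\ln2$ and $(1-x)^{\kappa-2}=o(1)$. In these two ranges the total
is $-\Omega(y)$. We conclude that $\EE f^2\le1+o(1)$.

Finally, let $A'_\sigma$ be the event that $\FF'_\sigma$ contains no clique.
By Harris's inequality and (C),
$$
\EE f_\sigma\one_{A'_\sigma}=\PP_{D^\sigma}[A'_\sigma\mid A_\sigma]\ge
\PP_{D^\sigma}[A'_\sigma]\ge1-(1+o(1))n^{-0.05}.
$$
The average $f'$ of $f_\sigma\one_{A'_\sigma}$ over the good bisections
satisfies $0\le f'\le f$. Hence $\PP[f'>0]\ge(\EE f')^2/\EE f^2=1-o(1)$. When
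$f'>0$, some $\FF_\sigma\cup\FF'_\sigma$ contains no clique.\done

\section{Completing the proof}

We first show, deterministically, that a coloring with few colors must
spend all but two of them on neighborhoods.

\begin{prop}\label{p31}
Let $G$ be a graph on $n$ vertices for which the conclusions of Lemmas
\ref{l22} and \ref{l24} hold. If $0\le j\le t$ and $\chi_c(G)\le j+2$, then
there is a set $S$ of $j$ vertices such that two free sets cover all but at
most $n^{0.1}$ vertices of $M(S)$.
\end{prop}

\head{Proof:}
The main step is the following.

\head{Claim:} Let $|S|\le t$ and $R=M(S)$. Let $Y\subseteq R$ be free, with
$|Y|\ge|R|/\log n$, and suppose that $|Y\setminus N(w)|>n^{0.05}$ for every
vertex $w$. Then there is an integer $b\ge0$ such that
\begin{equation}\label{e31}
|Y|\le(1+o(1))2^{-b}|R|\qquad\mbox{and}\qquad|Y|\le(1+o(1))2^{b/2}a .
\end{equation}

\head{Proof of claim:}
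Put $\theta=\ln^{-1/2}n$, let $B$ be the set of vertices that
$\theta$-dominate $Y$, and let $b=|B|$. Clearly $B\cap S=\emptyset$. For
$B'\subseteq B$ with $|B'|\le2\log\log n$, expanding
$\prod_{v\in B'}(1+\psi_v)/2$ and using Lemma \ref{l22}(i) gives
$$
(1-|B'|\theta)|Y|\le|R\cap N(B')|\sim2^{-|B'|}|R|.
$$
As $|Y|\ge|R|/\log n$, this forces $2^b\le2\log n$. Taking $B'=B$ yields the
first inequality in (\ref{e31}).

Put $\delta=\ln^{-4}n$. Call a nonempty set $J\subseteq V\setminus S$ with
$|J|\le2\log\log n$ {\em biased} if $|\sum_{x\in Y}\psi_J(x)|\ge\delta|R|$.
Given $h$ distinct biased sets, let $g=\sum\pm\psi_J$, with signs chosen so
that each term has a positive sum over $Y$. Since
$\psi_J\psi_{J'}=\psi_{J\triangle J'}$, the Cauchy--Schwarz inequality and
Lemma \ref{l22}(i) give
$$
(h\delta)^2\le\frac1{|R|}\sum_{x\in R}g(x)^2\le h+h^2n^{-0.2}.
$$
Hence $h\le2\delta^{-2}$, and the union $L$ of all biased sets has size
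$\tO(1)$.

We now build a clique $T\subseteq Y\setminus L$ of size $b$ that contains a
vertex of $Y\setminus N(w)$ for each $w\in B$. Start with the candidate sets
$A_w=Y\setminus N(w)$, and treat the vertices $w\in B$ in turn. Choose
$z_w\in A_w\setminus L$ adjacent to at least a third of each candidate set
still to be treated, and intersect those sets with $N(z_w)$. The candidate
sets always have size at least $3^{-b}n^{0.05}\ge n^{0.04}$, so Lemma
\ref{l22}(ii) guarantees that such a choice exists.

The set $U=Y\cap N(T)$ is free in $G[N(T)]$, since adding $T$ to a maximal
clique of that graph inside $U$ would give a maximal clique of $G$ inside
$Y$. Let $w\in N(T)$. Then $w\notin B\cup T$, and $w\notin S$ if
$T\ne\emptyset$. Expand $\prod_{v\in T}(1+\psi_v)/2$ and its product with
$(1-\psi_w)/2$. No set that meets $T$ is biased, so
$$
\big||U|-2^{-b}|Y|\big|\le\delta|R|,\qquad
\big||U\setminus N(w)|-2^{-b}|Y\setminus N(w)|\big|\le\delta|R| .
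$$
Since $\delta|R|=o(2^{-b}\theta|Y|)$, we have $|U|\sim2^{-b}|Y|$, and $w$ does
not $(\theta/2)$-dominate $U$. By Lemma \ref{l24}, $|U|\le(1+o(1))2^{-b/2}a$.
This is the second inequality in (\ref{e31}).\done

Fix a partition of $V$ into $j+2$ free classes, some possibly empty. We show
by induction on $i\le j$ that there are a set $S$ of $i$ vertices and $i$
classes, each of which meets $M(S)$ in at most $n^{0.05}$ vertices. The case
$i=j$ proves the proposition, and the case $i=0$ is trivial.

Suppose that this holds for some $i<j$. Put $R=M(S)$ and $r=j+2-i\ge3$. Since
$n2^{-j}\ge2a$, we have $|R|\ge(1-o(1))2^{r-1}a$. Intersect the other $r$
classes with $R$, and let $Y$ be the largest of the resulting sets. Then
$|Y|\ge(1-o(1))|R|/r\ge|R|/\log n$. If some vertex $w$ satisfies
$|Y\setminus N(w)|\le n^{0.05}$, then $w\notin S$, and adding $w$ to $S$
completes the step.

Otherwise (\ref{e31}) holds. It gives $|Y|^3\le(1+o(1))|R|a^2$, so
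$4^{r-1}\le(1+o(1))r^3$, and therefore $r\in\{3,4\}$. By Lemma \ref{l24} with
$T=\emptyset$, each of the $r$ sets either has at most $(1+o(1))a$ vertices or
is $o(1)$-dominated by a vertex outside $S$. The second alternative cannot
hold for all of them, because by Lemma \ref{l22}(i) any four neighborhoods
miss at least $(1/16-o(1))|R|$ vertices of $R$. Hence
$$
|Y|\ge(1-o(1))\frac{|R|-a}{r-1}\ge(1-o(1))
\max\Big\{\frac7{24}|R|,\ \frac32a\Big\}.
$$
As $7/24>1/4$, the first inequality in (\ref{e31}) forces $b\le1$. The second
then gives $|Y|\le(\sqrt2+o(1))a$, a contradiction.\done

\head{Proof of Theorem \ref{t12}:}
For any $S$, a subset of $M(S)$ is free in $G$ if and only if it is free in
$G-S$. Moreover, $G-S$ is independent of the edges that touch $S$.

Let $j\in\{t-1,t\}$. For each $j$-set $S$ with
$|M(S)|\ge2a+\lceil n^{0.2}\rceil$, apply Lemma \ref{l25}(i) in $G-S$ to the
first $2a+\lceil n^{0.2}\rceil$ vertices of $M(S)$. There are at most
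$n^{\log n}$ sets $S$. By Proposition \ref{p31}, whp
\begin{equation}\label{e32}
\chi_c(G)\le j+2\quad\Longrightarrow\quad m_j\le2a+n^{0.2}.
\end{equation}

Now let $j\in\{t,t+1\}$. For $S=\{v_1,\ldots,v_j\}$, give each vertex that has
a neighbor in $S$ the least color $i$ for which it is adjacent to $v_i$.
Class $i$ lies in $N(v_i)$, so it is free. If $G[S]$ has no isolated vertex,
the uncolored set is exactly $M(S)$. Fix $C$ and put
$u=\min\{2a-3n^{0.2},u_j+C\omega_j\}$. Given that $|M(S)|\le u$, whp $G[S]$
has no isolated vertex and, by Lemma \ref{l25}(ii), two more colors suffice
for $M(S)$. By Lemma \ref{l23}, the expected number of $j$-sets with
$|M(S)|\le u$ is bounded. So the expected number of such sets for which the
construction fails is $o(1)$. Since $\PP[m_j>u_j+C\omega_j]\to\exp(-e^C)$ and
$C$ is arbitrary, whp
\begin{equation}\label{e33}
m_j\le2a-3n^{0.2}\quad\Longrightarrow\quad\chi_c(G)\le j+2 .
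\end{equation}

The limit law in Lemma \ref{l23} is continuous and $\omega_j=n^{1/4+o(1)}$, so
whp $|m_j-2a|>3n^{0.2}$ for $j=t-1,t,t+1$. The same lemma shows that whp
$m_{t-1}\ge(4-o(1))a$ and $m_{t+1}<n2^{-t-1}<2a$. By (\ref{e32}) and
(\ref{e33}), whp $\chi_c(G)=t+2$ if $m_t\le2a$, and $\chi_c(G)=t+3$ otherwise.
As $m_j$ is nonincreasing in $j$, this is the first assertion.

For the second, pass to a subsequence along which $(2a-u_t)/\omega_t$ tends
to a limit $c\in[-\infty,\infty]$. Lemma \ref{l23} and monotonicity give
$\Lambda\to e^c$ and $\PP[m_t>2a]\to\exp(-e^c)$.\done

\head{Proof of Theorem \ref{t11}:}
It suffices to consider sequences $n\to\infty$ and $s=s(n)$. If $s$ is
bounded, both quantities in the statement tend to $1$. So let $s\to\infty$,
and put $j=s-2$. By Theorem \ref{t12},
$\PP[\chi_c(G)>s]=\PP[m_j>2a]+o(1)$.

By Lemma \ref{l21}(i), $n/(2a)\sim\phi(n/\ln n)$, where
$$
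\phi(\lambda2^\kappa)=\tfrac12e\ln2\cdot\lambda2^{\kappa/2-\lambda}
\qquad(\kappa\in\mathbb Z,\ 1/2<\lambda\le1).
$$
The function $\phi$ is continuous and strictly increasing, and
$\phi(4v)=2\phi(v)$. By the definition of $\gamma$, it equals $2^j$ at
$\kappa=2j+3$, $\lambda=\gamma/\ln2=0.549\ldots$, which corresponds to
$n\sim\gamma s4^s$. If $n/(\gamma s4^s)$ stays above $1+\eps$ for a fixed
$\eps>0$, then $n2^{-j}\ge(2+\Omega(1))a$, and whp $m_j>2a$. If it stays below
$1-\eps$, then $j\ge t+1$, and whp $m_j\le2a$. Both conclusions agree with
the statement for any $n_s\sim\gamma s4^s$, since $\ell_s=o(n_s)$.

It remains to treat $n\sim\gamma s4^s$. Here $\kappa=2j+3$,
$\lambda\ln2\to\gamma$ and $2a\sim n2^{-j}$. Keep $j$ fixed and regard $n$ as
a real variable. Let $\alpha(n)\sim a$ be the real solution of
$\nu(\alpha)=\alpha\ln2$. By Lemma \ref{l21}, $\alpha=a+\tO(1)$. Since
$\lambda$ stays away from $1/2$ and $1$, (\ref{e22}) shows that the term
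$k=\kappa$ accounts for a $1-o(1)$ fraction of $\nu(\alpha)$. Hence at
$y=\alpha$ we have $\partial_y\ln(\nu/y)\sim\kappa/\alpha$ and
$\partial_n\ln\nu\sim-2^{-\kappa}$, and so
$$
2\alpha'(n)\sim\frac{2\alpha2^{-\kappa}}\kappa\sim\frac{2\gamma\alpha}n
\sim\gamma2^{-j}.
$$
The definition of $u_j$ gives $u_j'(n)\sim2^{-j}$. Thus $u_j-2\alpha$ has
derivative $(1-\gamma+o(1))2^{-j}$ in this range, and it is $o(n2^{-j})$ at
$n=\gamma s4^s$. For large $s$ it therefore has a zero $n_s\sim\gamma s4^s$,
which is the number in the theorem; for small $s$ choose $n_s$ arbitrarily.
Since $x_j\sim2s\sqrt{\ln2}$, we have $2^j\omega_j/(1-\gamma)\sim\ell_s$.
Consequently
$$
\frac{2a-u_j}{\omega_j}=-(1+o(1))\frac{n-n_s}{\ell_s}+o(1),
$$
and Lemma \ref{l23} completes the proof.\done

\section{Concluding remarks and open problems}

Theorem \ref{t11} shows that $\chi_c(G(n,1/2))$ is always concentrated on two
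consecutive values, and that this is best possible: every distribution on two
consecutive integers occurs, after a shift, as a subsequential limit. Such
$n$ are rare. For fixed $0<\eps<1/2$, the number of $n\le N$ for which no
single value has probability at least $1-\eps$ is
$\Theta(N^{3/4}/\log^{5/4}N)$.

Our results concern only $p=1/2$. This value is used in the numerical
comparisons of Proposition \ref{p31}, and in Case 1 of Lemma \ref{l25}(i),
where a neighborhood splits $R$ evenly. For other fixed $p$ we expect the
best way of coloring $M(S)$ to depend on $p$, and it would be interesting to
find the limit law there.

The proof of Lemma \ref{l25}(ii) is not constructive. Is there a polynomial
time algorithm that, for most $n$, whp finds a clique coloring of $G(n,1/2)$
with exactly $\chi_c$ colors?

\end{document}
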